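# Exact degrees of freedom for optimization-based confidence intervals in constrained inverse problems: Correcting the Burrus conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

The Burrus conjecture concerns Gaussian linear inverse problems with nonnegativity constraints. It asserts that a valid confidence interval for a linear functional is obtained by optimizing the functional over all parameters whose squared residual is within a $\chi^2_1$ quantile of the minimum. Batlle, Patil, Stanley, Owhadi and Kuusela refuted it with a three-dimensional counterexample.

We determine what holds in its place, for every functional and every forward matrix of any rank. We attach to each problem an integer $d$, defined by finitely many polyhedral cones, and prove that the $\chi^2_k$ quantile gives valid intervals at all confidence levels if and only if $k\ge d$. The conjecture is therefore true exactly when $d\le1$. Otherwise its worst-case miscoverage is of order $\alpha\{\log(1/\alpha)\}^{(d-1)/2}$ as the nominal miscoverage $\alpha$ tends to zero. Under full column rank the conjecture holds only for problems that reduce to one dimension, and for almost every informative problem $d$ exceeds half the rank. We also find the exact worst-case coverage at every rank and level. The proof cuts the data space into translated cones of dimension at most $d$, on each of which the likelihood ratio statistic obeys a chi-squared bound.

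## 1 Introduction

In spectrum unfolding, remote sensing and many other inverse problems, the data determine the unknown parameter poorly or not at all. Physics often restricts it, however: intensities and concentrations cannot be negative. Such restrictions can turn an infinite confidence interval into a finite one without any appeal to a prior. They also destroy the pivots on which classical intervals rest, so it is no longer clear how many degrees of freedom an interval should use. This paper answers that question for linear Gaussian problems.

We observe

$$
y=Kx^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,I_m),\qquad x^*\in\mathcal X, \tag{1.1}
$$

where $K\in\mathbb R^{m\times p}$ is known and has rank $r$, and $\mathcal X\subseteq\mathbb R^p$ is a nonempty polyhedron. The target is $h^\top x^*$ for a given $h\in\mathbb R^p$. For a threshold $q\ge0$, let

$$
\mathcal I_q(y):=\Big\{h^\top x:\ x\in\mathcal X,\ \ \|y-Kx\|^2\le q+\min_{x'\in\mathcal X}\|y-Kx'\|^2\Big\}. \tag{1.2}
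$$

This is an interval whose endpoints, possibly infinite, are the values of two convex programs. Its worst-case miscoverage is

$$
\operatorname{err}(q):=\sup_{x^*\in\mathcal X}\ \mathbb P_{x^*}\big(h^\top x^*\notin\mathcal I_q(y)\big). \tag{1.3}
$$

We call $q$ *valid at level* $1-\alpha$ if $\operatorname{err}(q)\le\alpha$. We write $S_k(q):=\mathbb P(\chi^2_k>q)$, with $S_0\equiv0$, and $Q_{\chi^2_k}$ for the quantile function of $\chi^2_k$.

### 1.1 The Burrus conjecture and its refutation

Without constraints, $Q_{\chi^2_1}(1-\alpha)$ is valid whatever the dimension. Burrus (1965) and Rust and Burrus (1972) proposed that it remains valid for $\mathcal X=\mathbb R^p_+$. We say that *the Burrus conjecture holds for* $(K,h)$ if this is so for every $\alpha\in(0,1)$. The resulting intervals have been applied to atmospheric retrievals (Patil et al., 2022) and particle unfolding (Stanley et al., 2022).

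Rust and O'Leary (1994) published a proof, in which Tenorio et al. (2007) found an error. The latter authors also proposed $K=I_2$, $h=(1,-1)^\top$, $x^*=(a,a)^\top$ as a counterexample. Batlle et al. (2023, Theorem 4.1) showed that the interval does cover at these points, and refuted the conjecture with $K=I_3$, $h=(1,1,-1)^\top$, $x^*=(0,0,1)^\top$. Using a sequence of similar examples, they also showed that no distribution with finite mean can replace $\chi^2_1$ in all dimensions at once.

These results concern particular matrices. They do not tell an analyst whether the conjecture holds for a given $(K,h)$, how badly it can fail, or how many degrees of freedom would repair it.

### 1.2 Summary and outline

We answer all three questions through one geometric invariant.

1. **Degrees of freedom of a constrained problem.** In Section 2 we define an integer $d\le r$, the largest dimension of the intersection of a tangent cone of the model with a normal cone of the null hypothesis.

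2. **Correcting the Burrus conjecture.** Our main result, Theorem 3.1, gives $\operatorname{err}(q)\le S_d(q)$ for every polyhedral constraint set. For cones it gives a matching bound $\operatorname{err}(q)\ge c\,S_d(q)$. Thus $d$ is the exact number of degrees of freedom required, and the conjecture holds if and only if $d\le1$ (Corollary 3.2).

3. **The extent of the failure.** In Section 4 we list all problems of full column rank for which the conjecture holds. We show that almost every informative problem has $d>r/2$, and we compute the exact worst-case coverage at each rank.

4. **Illustrative examples.** In Section 5 we show that the pair $(K,h)$ of Tenorio et al. does violate the conjecture, at parameter values other than those they proposed. We also give a rank-deficient problem for which the conjecture is true.

Complete proofs are in the supplementary material.

### 1.3 Other related work

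**Calibration of optimization-based intervals.** The threshold $Q_{\chi^2_r}(1-\alpha)$ is always valid. This goes back to Rust and Burrus (1972); see Batlle et al. (2025) for the history. Batlle et al. (2023) express the best threshold as a supremum of quantiles over $\mathcal X$. Stanley et al. (2025) restrict that supremum to a data-dependent set and estimate it by sampling. Batlle et al. (2025) treat several functionals at once and derive optimal calibration constants for several choices of test statistic. We are not aware of an earlier characterization of the problems for which the conjecture holds, or of the least valid number of degrees of freedom for (1.2).

**Likelihood ratio tests under inequality constraints.** The classical $\bar\chi^2$ theory mainly treats nested cones of which one is a linear space (Silvapulle and Sen, 2005). The mixture $\frac12\chi^2_{r-1}+\frac12\chi^2_r$ is the familiar extreme case of that theory (Perlman, 1969; Kodde and Palm, 1986), and our sharpness example is the classical cone that opens to a half-space. Other nested pairs have been analyzed under non-obliqueness conditions (Hu and Wright, 1994), and are known to behave anomalously in general (Menéndez et al., 1992).

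Tangent-cone limits, which we use for the lower bound, are due to Chernoff (1954). It is well known that nuisance parameters on the boundary change these limits; see Self and Liang (1987), Kopylev and Sinha (2011), Bertinelli Salucci (2026) and Lee et al. (2026). Our upper bounds hold in finite samples at every parameter value.

**Conditional chi-squared tests.** The closest methodological work is that of Al Mohamad et al. (2020) and Cox and Shi (2023). They test a polyhedral null against an unrestricted alternative by conditioning on the face that contains the projection of the data. We borrow this conditioning, together with the polar-coordinate comparison of Al Mohamad et al. When $K\mathcal X$ is a linear space, Theorem 3.1(a) follows from their results. The new step is a subdivision of the normal cones that uses the constraints on the alternative to remove all degrees of freedom beyond $d$.

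## 2 Degrees of freedom from test inversion

### 2.1 Review: the interval as an inverted likelihood ratio test

For $\mu\in h^\top\mathcal X$, define the polyhedra

$$
\mathcal C:=K\mathcal X,\qquad \mathcal D_\mu:=\{Kx:\ x\in\mathcal X,\ h^\top x=\mu\}\subseteq\mathcal C .
$$

The log-likelihood ratio (LLR) statistic for the hypothesis $h^\top x^*=\mu$ is

$$
\lambda(\mu,y):=\operatorname{dist}^2(y,\mathcal D_\mu)-\operatorname{dist}^2(y,\mathcal C).
$$

Linear images of polyhedra are closed, so both distances are attained and

$$
\mu\in\mathcal I_q(y)\iff\lambda(\mu,y)\le q. \tag{2.1}
$$

This reformulation is due to Batlle et al. (2023). The interval contains its finite endpoints, because $\{(Kx,h^\top x):x\in\mathcal X\}$ is closed and (1.2) confines $Kx$ to a compact ball. Hence (1.2) agrees with the usual definition by minimization and maximization.

### 2.2 The degrees of freedom of a constrained problem

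For a polyhedron $P$ and $z\in P$, let $T_P(z):=\bigcup_{t>0}t(P-z)$ be the tangent cone. The normal cone is its polar,

$$
N_P(z):=T_P(z)^\circ=\{u:\ \langle u,z'-z\rangle\le0\text{ for all }z'\in P\}.
$$

The dimension of a cone is that of its linear span.

**Definition 2.1** (Degrees of freedom). For $x\in\mathcal X$, let

$$
\mathcal M(x):=T_{\mathcal C}(Kx)\cap N_{\mathcal D_{h^\top x}}(Kx).
$$

The problem $(K,h,\mathcal X)$ has $d:=\max_{x\in\mathcal X}\dim\mathcal M(x)$ *degrees of freedom*.

The cone $\mathcal M(x)$ consists of the noise directions that the full model can absorb completely and the null model cannot absorb at all. Tangent cones commute with linear maps, so

$$
\mathcal M(x)=K\,T_{\mathcal X}(x)\ \cap\ \big(K\,(T_{\mathcal X}(x)\cap h^\perp)\big)^\circ. \tag{2.2}
$$

In particular $d\le r$, and $\mathcal M(x)$ depends only on which constraints are active at $x$.

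For $\mathcal X=\mathbb R^p_+$, let $Z:=\{j:x_j=0\}$ and $A:=K^\top K$. Farkas' lemma gives $(T_{\mathcal X}(x)\cap h^\perp)^\circ=N_{\mathcal X}(x)+\mathbb Rh$, and (2.2) becomes

$$
\mathcal M(x)=\big\{Kv:\ v_Z\ge0,\ \ (th-Av)_Z\ge0,\ \ (th-Av)_{Z^c}=0\ \text{ for some }t\in\mathbb R\big\}. \tag{2.3}
$$

Thus $d$ is determined by finitely many systems of linear inequalities.

## 3 Correcting the Burrus conjecture

**Theorem 3.1** (Corrected Burrus conjecture). *Consider the model (1.1) with arbitrary $K$ and $h$, and let $d$ be as in Definition 2.1.*

*(a) For every $q\ge0$,*
$$
\operatorname{err}(q)\le S_d(q).
$$

*(b) If $\mathcal X$ is a polyhedral cone, there is a constant $c=c(K,h,\mathcal X)>0$ such that for every $q\ge0$,*
$$
\operatorname{err}(q)\ge c\,S_d(q).
$$

*(c) If $h$ lies in the row space of $K$ and $d\ge2$, then for every $q\ge0$,*
$$
\operatorname{err}(q)\le\tfrac12S_{d-1}(q)+\tfrac12S_d(q).
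$$

*(d) As functions of $d$ and $q$, the bounds in (a) and (c) are best possible under nonnegativity constraints. For each $d\ge1$, some problem of rank $d$ with $d$ degrees of freedom attains (a) for all $q$. For each $d\ge2$, the bound in (c) is the supremum over problems with $d$ degrees of freedom and invertible $K\in\mathbb R^{d\times d}$.*

Parts (a) and (b) decide the conjecture problem by problem, along with its analogue for any number of degrees of freedom.

**Corollary 3.2** (Characterization of valid chi-squared thresholds). *Let $\mathcal X$ be a polyhedral cone and $k\ge1$ an integer. If $k\ge d$, then $Q_{\chi^2_k}(1-\alpha)$ is valid for every $\alpha$. If $k<d$, it is invalid for all sufficiently small $\alpha$, and*

$$
\operatorname{err}\big(Q_{\chi^2_k}(1-\alpha)\big)\asymp\alpha\,\{\log(1/\alpha)\}^{(d-k)/2}\qquad(\alpha\to0).
$$

*In particular, the Burrus conjecture holds for $(K,h)$ if and only if $d\le1$. For $d\ge1$, the smallest valid threshold is $Q_{\chi^2_d}(1-\alpha)-O(1)$ as $\alpha\to0$. The implied constants depend on the problem.*

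*Proof.* See Appendix A.7. ∎

**Remark 3.3** (Dependence on the value of the functional). The proof of (a) uses only the level set that contains $x^*$. The miscoverage at $x^*$ is therefore at most $S_{d_\mu}(q)$, where $\mu=h^\top x^*$ and

$$
d_\mu:=\max\{\dim\mathcal M(x):\ x\in\mathcal X,\ h^\top x=\mu\}.
$$

**Remark 3.4** (Several functionals). Parts (a) and (b) hold with the same proofs for the joint region obtained by replacing $h^\top x$ with a vector $Hx$ in (1.2). In (2.2), one replaces $h^\perp$ with $\ker H$.

### 3.1 Proof outline of Theorem 3.1

Fix $x^*$, write $\mathcal D:=\mathcal D_{h^\top x^*}$, and translate the data space so that $Kx^*=0$. The component of $y$ orthogonal to the span of $\mathcal C$ cancels from the LLR. Restricting to that span does not change $T_{\mathcal C}\cap N_{\mathcal D}$. For the upper bounds we may thus assume

$$
\begin{gathered}
0\in\mathcal D\subseteq\mathcal C\subseteq\mathbb R^n,\qquad \operatorname{int}\mathcal C\ne\emptyset,\qquad y\sim\mathcal N(0,I_n),\\
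\dim\big(T_{\mathcal C}(z)\cap N_{\mathcal D}(z)\big)\le d\quad\text{for all }z\in\mathcal D .
\end{gathered}\tag{3.1}
$$

Write $\lambda(y):=\operatorname{dist}^2(y,\mathcal D)-\operatorname{dist}^2(y,\mathcal C)$. For a nonempty face $F$ of $\mathcal D$, let $N_F$ be the common value of $N_{\mathcal D}(z)$ for $z$ in the relative interior $\operatorname{ri}F$.

The first lemma shows that the LLR does not count displacement along a normal to $\mathcal C$.

**Lemma 3.5** (A pointwise bound on the LLR). *If $z\in\mathcal D$ and $u\in N_{\mathcal C}(z)$, then $\lambda(y)\le\|y-z-u\|^2$ for all $y$.*

*Proof.* See Appendix A.1. ∎

The bound on the dimension in (3.1) enters through the next lemma. Every normal cone of $\mathcal D$ of dimension greater than $d$ contains a normal to $\mathcal C$ that makes a non-obtuse angle with the whole cone.

**Lemma 3.6** (A removable direction). *Assume (3.1). If $\dim N_F>d$, there is $u_F\ne0$ such that $u_F\in N_{\mathcal C}(z)$ for all $z\in F$ and $\langle u_F,v\rangle\ge0$ for all $v\in N_F$.*

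*Proof sketch.* Such a cone cannot meet the interior of $T_{\mathcal C}(z)$, and we separate the two. See Appendix A.2. ∎

**Lemma 3.7** (Partition into low-dimensional cones). *Assume (3.1). Then $\mathbb R^n$ is a finite disjoint union of cells $B+V$, where $B$ is convex, $V=\operatorname{ri}N_G$ for a face $G$ of $\mathcal D$, and:*

*(i) $\dim V\le d$ and $\operatorname{span}(B-B)\cap\operatorname{span}V=\{0\}$;*

*(ii) each $w\in B$ can be written as $z+u$ with $z\in\mathcal D$, $u\in N_{\mathcal C}(z)$ and $V\subseteq N_{\mathcal D}(z)$;*

*(iii) $\langle w,v\rangle\ge0$ for all $w\in B$ and $v\in V$.*

*Proof sketch.* Project $y$ onto $\mathcal D$. While the residual lies in a normal cone of dimension greater than $d$, subtract multiples of $u_F$ until it reaches a smaller face. This is the reduction step of Carathéodory's theorem, and it produces a stellar subdivision of the normal fan. See Appendix A.3. ∎

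On a cell we have $\lambda(w+v)\le\|v\|^2$. By (iii), conditioning on $w$ tilts $v$ toward the origin. The following one-dimensional comparison then yields (a), and applied on three subregions it yields (c).

**Lemma 3.8** (Overshoot of a tilted chi variable). *Let $k\ge1$ and $b,t\ge0$. If $R$ has density proportional to $\rho^{k-1}e^{-b\rho-\rho^2/2}$ on $(t,\infty)$, then $(R-t)^2$ is stochastically dominated by $\chi^2_k$.*

*Proof.* See Appendix A.4. ∎

For (b), we let $x^*$ tend to infinity along a ray on which $\dim\mathcal M$ is maximal. In the limit both polyhedra are replaced by their tangent cones.

**Lemma 3.9** (Tail of the LLR for two cones). *Let $T_0\subseteq T\subseteq\mathbb R^m$ be closed convex cones with $k:=\dim(T\cap T_0^\circ)\ge1$, and let $\varepsilon\sim\mathcal N(0,I_m)$. There is $c>0$ such that*

$$
\mathbb P\big(\operatorname{dist}^2(\varepsilon,T_0)-\operatorname{dist}^2(\varepsilon,T)>q\big)\ge c\,S_k(q)\qquad\text{for all }q\ge0 .
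$$

*Proof.* See Appendix A.5. ∎

The lemmas are assembled in Appendix A.6.

## 4 The extent of the failure

Throughout this section, $\mathcal X=\mathbb R^p_+$.

### 4.1 Problems of full column rank

**Proposition 4.1** (Classification under full column rank). *Let $K$ have full column rank and let $h\ne0$.*

*(a) The Burrus conjecture holds for $(K,h)$ if and only if, for some $j$, the vector $h$ is a multiple of the coordinate vector $e_j$ and the $j$th column of $K$ is orthogonal to all other columns.*

*(b) Suppose that the columns of $K$ are mutually orthogonal, and that $h$ has $p_+$ positive and $p_-$ negative entries. Then*
$$
d=\max(p_+,p_-)+\mathbf 1\{\min(p_+,p_-)>0\}.
$$

*Proof.* See Appendix B.1. ∎

The case in (a) is that of a single nonnegative Gaussian mean, observed alongside independent data that are irrelevant to it. Every other problem of full column rank with $h\neq0$ is a counterexample.

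### 4.2 A negative result for almost every problem

The need for many degrees of freedom is generic, also when $p>m$.

**Proposition 4.2** (Generic degrees of freedom). *Fix $m,p\ge1$. For Lebesgue-almost every $(K,h)\in\mathbb R^{m\times p}\times\mathbb R^p$, either $\mathcal I_q(y)=\mathbb R$ for all $y$ and $q$, or*
$$
d>\tfrac12\min(m,p).
$$

*Proof sketch.* For $p\le m$ we use the sign pattern of $(K^\top K)^{-1}h$. For $p>m$ we maximize the width of the noiseless identified interval by a linear program. A vertex of that program supplies a sparse $x$ at which $\mathcal M(x)$ is large. See Appendix B.2. ∎

Hence, once $\min(m,p)\ge2$, the conjecture fails for almost every problem in which the interval carries any information.

### 4.3 Worst-case coverage at a given rank

The conjecture holds whenever $r\le1$, because $d\le r$. At higher ranks the worst case is known exactly at every level. We say that a problem *has bounded intervals* if $\mathcal I_q(y)$ is bounded for all $y$ and $q$. This allows $h$ to lie outside the row space of $K$.

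**Proposition 4.3** (Exact worst case). *Let $r\ge2$ and $q\ge0$. The supremum of $\operatorname{err}(q)$ over all problems of rank $r$ is $S_r(q)$. Over problems of rank $r$ with bounded intervals, it is $\frac12S_{r-1}(q)+\frac12S_r(q)$.*

*Proof sketch.* The case not covered by Theorem 3.1 is that of bounded intervals with $h$ outside the row space. There the LLR vanishes on an unbounded connected set, which we compare with a ray, one sphere at a time. See Appendix B.3. ∎

Evaluating the second formula at $\alpha=0.05$ gives the following values. The nominal Burrus threshold is $3.841$.

| Rank $r$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| Worst-case coverage of the 95% Burrus interval | 90.2% | 78.7% | 50.0% | 6.2% |
| Smallest threshold valid for all problems with bounded intervals | 5.138 | 7.045 | 10.371 | 17.670 |

## 5 Illustrative examples

All three examples have nonnegativity constraints.

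**The two-dimensional problem of Tenorio et al.** Let $K=I_2$ and $h=(1,-1)^\top$. By (2.3), $\mathcal M(a,a)=\mathbb Rh$ for $a>0$ and $\mathcal M(0,0)=\{0\}$. Thus $d_0=1$, and Remark 3.3 recovers the result of Batlle et al. (2023) that the interval covers on the diagonal.

For $a>0$, however, $\mathcal M(a,0)=\{v:0\le v_2\le-v_1\}$ is two-dimensional. By the proof of Theorem 3.1(b), for each sufficiently small $\alpha$ the interval undercovers at $(a,0)^\top$ once $a$ is large.

**The counterexamples of Batlle et al.** Let $K=I_p$ and $h=(1,\dots,1,-1)^\top$ with $p\ge2$. Proposition 4.1(b) gives $d=p$. For $p=3$, Batlle et al. exclude $\chi^2_1$ at the point $(0,0,1)^\top$. Corollary 3.2 shows that $\chi^2_2$ is also invalid for this problem, and that in dimension $p$ no $\chi^2_k$ with $k<p$ is valid at all levels.

**A rank-deficient problem that satisfies the conjecture.** Two signals are measured over a common background, and the target is their sum:

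$$
K=\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix},\qquad h=(1,1,0)^\top .
$$

The functional is not identifiable, but the intervals are bounded. Here $\mathcal C=\mathbb R^2_+$ and $\mathcal D_\mu=\{z:|z_1-z_2|\le\mu\le z_1+z_2\}$ for $\mu\geq0$. Two-dimensional normal cones occur only at the vertices of $\mathcal D_\mu$.

For $\mu>0$, the normal cone at $(\mu,0)$ is $\{v:v_2\le-|v_1|\}$. It meets $T_{\mathcal C}=\{v:v_2\ge0\}$ only at the origin, and the vertex $(0,\mu)$ is symmetric. For $\mu=0$, the normal cone at the vertex is $\{v:v_1+v_2\le0\}$, which meets $\mathbb R^2_+$ only at the origin. Hence $d\le1$, and the Burrus interval is valid at every level.

## 6 Discussion

The Burrus conjecture becomes true when its single degree of freedom is replaced by $d$, and no smaller number works at all levels. Two questions remain open.

- **The exact threshold at a fixed level.** We do not determine $\operatorname{err}(q)$ exactly for an individual problem. The constant in Theorem 3.1(b) may be very small. A problem with $d\ge2$ may therefore still cover at 95%, and the $\chi^2_d$ threshold may be conservative there. Numerical calibration as in Stanley et al. (2025) remains useful for this purpose.

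- **Computing $d$.** Formula (2.3) involves $2^p$ cones. We do not know whether $d$ can be computed in polynomial time in general, or whether it has a closed form under monotonicity or convexity constraints.

---

# Supplementary material

Appendix A contains the proofs for Section 3, and Appendix B those for Section 4. Faces are nonempty and include the polyhedron itself. We use the following standard facts about a polyhedron $\mathcal D\subseteq\mathbb R^n$ (Rockafellar, 1970; Lu and Robinson, 2008).

- **(P1)** The relative interiors of the finitely many faces partition $\mathcal D$. For each face $F$, the space $\operatorname{span}N_F$ is the orthogonal complement of $\operatorname{span}(F-F)$.
- **(P2)** The map $G\mapsto N_G$ is a bijection from the faces $G\supseteq F$ of $\mathcal D$ onto the faces of $N_F$.
- **(P3)** Every $y\in\mathbb R^n$ is uniquely of the form $z+\nu$ with $z\in\mathcal D$ and $\nu\in N_{\mathcal D}(z)$.
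- **(P4)** If $\mathcal D=\mathcal C\cap a^\perp$ for a polyhedron $\mathcal C$, then $N_{\mathcal D}(z)=N_{\mathcal C}(z)+\mathbb Ra$ for all $z\in\mathcal D$.

## A Proofs in Section 3

### A.1 Proof of Lemma 3.5

For $z'\in\mathcal C$ we have $\langle u,z'-z\rangle\le0$, so

$$
\|y-z'\|^2\ge2\langle u,y-z'\rangle-\|u\|^2\ge2\langle u,y-z\rangle-\|u\|^2 .
$$

Since $\operatorname{dist}(y,\mathcal D)\le\|y-z\|$, it follows that

$$
\lambda(y)\le\|y-z\|^2-2\langle u,y-z\rangle+\|u\|^2=\|y-z-u\|^2. \qquad∎
$$

### A.2 Proof of Lemma 3.6

Take $z_0\in\operatorname{ri}F$. The cone $T_{\mathcal C}(z_0)$ has nonempty interior. If that interior met $N_F$, then $T_{\mathcal C}(z_0)\cap N_F$ would contain a nonempty relatively open subset of $N_F$. Its dimension would be $\dim N_F>d$, contrary to (3.1).

The separation theorem therefore gives $u_F\ne0$ such that $\langle u_F,\cdot\rangle\le0$ on $T_{\mathcal C}(z_0)$ and $\langle u_F,\cdot\rangle\ge0$ on $N_F$.

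The first inequality says that $z_0$ maximizes $\langle u_F,\cdot\rangle$ over $\mathcal C$. A linear function maximized over $F$ at a relative interior point is constant on $F$. Hence every $z\in F$ is also a maximizer over $\mathcal C$, that is, $u_F\in N_{\mathcal C}(z)$. ∎

### A.3 Proof of Lemma 3.7

**Step 1: one subdivision.** Suppose that $\dim N_F>d$. Since $\mathcal D\subseteq\mathcal C$, we have $u_F\in N_F$. Call a face $F'\supsetneq F$ *admissible* if no proper face of $N_F$ contains both $u_F$ and $N_{F'}$. We claim that

$$
\operatorname{ri}N_F=\bigsqcup_{F'\text{ admissible}}\big(\mathbb R_{>0}\,u_F+\operatorname{ri}N_{F'}\big), \tag{A.1}
$$

and that each point has a unique representation of this form.

Let $\nu\in\operatorname{ri}N_F$. The set $\{t\ge0:\nu-tu_F\in N_F\}$ is an interval $[0,t^*]$. We have $t^*>0$ because $u_F\in\operatorname{span}N_F$, and $t^*<\infty$ because $\langle u_F,\nu-tu_F\rangle\ge0$ on this set. The point $\nu-tu_F$ lies in $\operatorname{ri}N_F$ for $t<t^*$, and on the relative boundary for $t=t^*$. By (P2), there is thus a unique way to write $\nu=tu_F+\nu'$ with $t>0$, $\nu'\in\operatorname{ri}N_{F'}$ and $F'\supsetneq F$.

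Now consider any sum $tu_F+\nu'$ of this form. It lies in a given face of the cone $N_F$ if and only if both summands do. The point $\nu'\in\operatorname{ri}N_{F'}$ lies in that face if and only if all of $N_{F'}$ does. So the sum belongs to $\operatorname{ri}N_F$ exactly when $F'$ is admissible. This proves (A.1).

If $F'$ is admissible, then $u_F\notin N_{F'}$. As $N_{F'}$ is a face of $N_F$, it equals $N_F\cap\operatorname{span}N_{F'}$. Therefore

$$
u_F\notin\operatorname{span}N_{F'}. \tag{A.2}
$$

**Step 2: iteration.** We show by induction on $\dim N_F$ that $\operatorname{ri}N_F$ is a finite disjoint union of sets $U+\operatorname{ri}N_G$, where $G\supseteq F$, $\dim N_G\le d$, and $U$ is a convex set such that:

1. $U\subseteq N_{\mathcal C}(z)$ for all $z\in F$, and in particular $U\subseteq N_F$;
2. $\langle u,v\rangle\ge0$ for all $u\in U$ and $v\in N_G$;
3. $\operatorname{span}U\cap\operatorname{span}N_G=\{0\}$.

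If $\dim N_F\le d$, take $U=\{0\}$ and $G=F$. Otherwise, decompose each $\operatorname{ri}N_{F'}$ in (A.1) into sets $U'+\operatorname{ri}N_G$ by the induction hypothesis, and put $U:=\mathbb R_{>0}u_F+U'$. The resulting sets are disjoint by the uniqueness in Step 1.

Property 1 follows from Lemma 3.6 and $F\subseteq F'$. Property 2 follows from Lemma 3.6 and $N_G\subseteq N_F$. Property 3 follows from the induction hypothesis and (A.2), because $U'$ and $N_G$ both lie in $N_{F'}$.

**Step 3: the cells.** By (P1)–(P3), $\mathbb R^n$ is the disjoint union of the sets $\operatorname{ri}E+\operatorname{ri}N_F$, taken over pairs of faces $E\subseteq F$ of $\mathcal D$. Decompose each $\operatorname{ri}N_F$ as in Step 2, and set

$$
B:=\operatorname{ri}E+U,\qquad V:=\operatorname{ri}N_G .
$$

The cells $B+V$ are disjoint by (P3).

The space $\operatorname{span}(E-E)$ is orthogonal to $N_E$, which contains $U$ and $V$. Together with property 3, this gives (i).

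Let $w=z+u$ with $z\in\operatorname{ri}E$ and $u\in U$. Then $u\in N_{\mathcal C}(z)$ by property 1, and $V\subseteq N_E=N_{\mathcal D}(z)$. This is (ii).

Finally, for $v\in V$, the facts $v\in N_{\mathcal D}(z)$ and $0\in\mathcal D$ give $\langle z,v\rangle\ge0$. Adding property 2 gives (iii). ∎

### A.4 Proof of Lemma 3.8

At $\tau>0$, the density of $R-t$ divided by the $\chi_k$ density is proportional to

$$
(1+t/\tau)^{k-1}e^{-(b+t)\tau}.
$$

This ratio is nonincreasing in $\tau$. Hence $R-t$ is smaller than $\chi_k$ in the likelihood ratio order, and so in the stochastic order. ∎

### A.5 Proof of Lemma 3.9

Let $M:=T\cap T_0^\circ$. Write $\varepsilon=\xi+\eta$, where $\xi$ is the orthogonal projection of $\varepsilon$ onto $\operatorname{span}M$.

Suppose that $\xi\in M$. Then $\operatorname{dist}(\varepsilon,T)\le\|\eta\|$. For every $z\in T_0$,

$$
\|\varepsilon-z\|\,\|\xi\|\ge\langle\varepsilon-z,\xi\rangle\ge\|\xi\|^2,
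$$

so $\operatorname{dist}(\varepsilon,T_0)\ge\|\xi\|$. The difference of squared distances is therefore at least $\|\xi\|^2-\|\eta\|^2$.

The direction of $\xi$, its length and $\eta$ are independent. The probability in the lemma is thus at least

$$
\mathbb P(\xi\in M)\,\mathbb P(\|\eta\|\le1)\,S_k(q+1).
$$

The first factor is positive because $M$ has interior in its span, and the second is also positive. We have

$$
S_k(q)\sim\frac{(q/2)^{k/2-1}e^{-q/2}}{\Gamma(k/2)}\qquad(q\to\infty). \tag{A.3}
$$

So the positive continuous function $S_k(q+1)/S_k(q)$ tends to $e^{-1/2}$, and it is bounded away from zero on $[0,\infty)$. ∎

### A.6 Proof of Theorem 3.1

**Part (a).** By (2.1), it suffices to show that $\mathbb P(\lambda(y)>q)\le S_d(q)$ under (3.1). Condition on a cell $B+V$ of positive probability, and let $k:=\dim V\le d$.

The cell is full-dimensional. By Lemma 3.7(i), the map $(w,v)\mapsto w+v$ is then an affine bijection from $\operatorname{aff}B\times\operatorname{span}V$ onto $\mathbb R^n$, so its Jacobian is constant. Write $y=w+v$ accordingly. Lemmas 3.5 and 3.7(ii) give $\lambda(y)\le\|v\|^2$, which settles the case $k=0$.

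Let $k\ge1$. Given the cell and $w$, the vector $v$ has density on $V$ proportional to

$$
\exp\big(-\langle w,v\rangle-\|v\|^2/2\big). \tag{A.4}
$$

Condition also on $\omega:=v/\|v\|$. Then $\|v\|$ has density proportional to $\rho^{k-1}e^{-\langle w,\omega\rangle\rho-\rho^2/2}$ on $(0,\infty)$, and $\langle w,\omega\rangle\ge0$ by Lemma 3.7(iii). By Lemma 3.8 with $t=0$, the conditional probability of $\{\lambda>q\}$ is at most $S_k(q)\le S_d(q)$. Averaging proves (a).

**Part (b).** We may assume that $d\ge1$. Choose $x_0\in\mathcal X$ with $\dim\mathcal M(x_0)=d$, and take $x^*=jx_0$ for $j=1,2,\dots$. Since $\mathcal X$ is a convex cone, the sets $\mathcal X-jx_0=j(\mathcal X-x_0)$ increase to $T_{\mathcal X}(x_0)$. Hence

$$
\mathcal C-Kx^*\ \uparrow\ T:=K\,T_{\mathcal X}(x_0),\qquad
\mathcal D_{h^\top x^*}-Kx^*\ \uparrow\ T_0:=K\,(T_{\mathcal X}(x_0)\cap h^\perp).
$$

For each $\varepsilon$, it follows that

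$$
\lambda(h^\top x^*,Kx^*+\varepsilon)\to\operatorname{dist}^2(\varepsilon,T_0)-\operatorname{dist}^2(\varepsilon,T).
$$

By (2.2), $T\cap T_0^\circ=\mathcal M(x_0)$. Fatou's lemma and Lemma 3.9 now give

$$
\operatorname{err}(q)\ge\liminf_{j\to\infty}\mathbb P_{jx_0}(\lambda>q)\ge c\,S_d(q).
$$

**Part (c).** Write $h=K^\top a_0$. After the reduction to (3.1), $\mathcal D=\mathcal C\cap a^\perp$, where $a$ is the projection of $a_0$ onto the span of $\mathcal C$. If $a=0$, then $\lambda\equiv0$. Otherwise normalize $a$ to unit length.

On cells with $\dim V\le d-1$, the proof of (a) bounds the conditional probability of $\{\lambda>q\}$ by $S_{d-1}(q)$, which suffices. Consider a cell of positive probability with $\dim V=d$.

Every normal cone of $\mathcal D$ contains $\mathbb Ra$, so $V=(V\cap a^\perp)+\mathbb Ra$. Lemma 3.7(iii) then forces $\langle w,a\rangle=0$ for all $w\in B$. Write

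$$
v=\rho\,\omega+\zeta a,
$$

where $\omega\in V\cap a^\perp$ is a unit vector and $\rho>0$. This is possible almost surely because $d\ge2$.

Condition on the cell, $w$ and $\omega$. By (A.4), $\rho$ and $\zeta$ are independent, $\zeta$ is standard normal, and $\rho$ has density proportional to $\rho^{d-2}e^{-b\rho-\rho^2/2}$ with $b=\langle w,\omega\rangle\ge0$.

Write $w=z+u$ as in Lemma 3.7(ii). Since $\omega\in N_{\mathcal D}(z)$, (P4) gives $\sigma\in\mathbb R$ with $\omega+\sigma a\in N_{\mathcal C}(z)$. The number $\sigma$ does not depend on $(\rho,\zeta)$. Replacing $a$ by $-a$ if necessary, we may assume that $\sigma\ge0$. Lemma 3.5, applied to the normal vector $u+t(\omega+\sigma a)$, gives

$$
\lambda(y)\le(\rho-t)^2+(\zeta-t\sigma)^2\qquad\text{for all }t\ge0 .
$$

We distinguish three events and use Lemma 3.8 on each.

- On $\{\zeta\le0\}$, take $t=0$. Conditionally on this event, $\zeta^2\sim\chi^2_1$ is independent of $\rho^2$, which is dominated by $\chi^2_{d-1}$. So $\lambda$ is dominated by $\chi^2_d$.
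- On $\{\zeta>\sigma\rho\}$, take $t=\rho$, so that $\lambda\le(\zeta-\sigma\rho)^2$. Given $\rho$ and this event, the bound is dominated by $\chi^2_1$, and hence by $\chi^2_{d-1}$.
- On $\{0<\zeta\le\sigma\rho\}$, which is empty if $\sigma=0$, take $t=\zeta/\sigma$, so that $\lambda\le(\rho-\zeta/\sigma)^2$. Given $\zeta$ and this event, the bound is dominated by $\chi^2_{d-1}$.

The first event has conditional probability $1/2$. This proves (c).

**Part (d).** Let $\mathbf 1$ denote a vector of ones. In both constructions we take $h=\mathbf 1$ and $x^*=0$. Then $\mathcal D_0=\{0\}$ and $\mathcal M(0)=\mathcal C$, so the number of degrees of freedom equals the rank.

For (a), take $K=[\,I_d,\ -\mathbf 1\,]$. Then $\mathcal C=\mathbb R^d$ and $\lambda=\|\varepsilon\|^2\sim\chi^2_d$.

For (c), let $P:=\mathbf 1\mathbf 1^\top/d$ and $K_\delta:=I_d-P+\delta P$ with $\delta>0$. The cone $K_\delta\mathbb R^d_+$ lies in the half-space $\mathcal H:=\{z:\mathbf 1^\top z\ge0\}$. Since $K_\delta^{-1}=I_d-P+P/\delta$, it contains any given interior point of $\mathcal H$ once $\delta$ is small. As $\delta\to0$, therefore,

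$$
\lambda\to\|\varepsilon\|^2-\operatorname{dist}^2(\varepsilon,\mathcal H).
$$

The limit has law $\frac12\chi^2_{d-1}+\frac12\chi^2_d$, and Fatou's lemma completes the proof. ∎

### A.7 Proof of Corollary 3.2

If $k\ge d$, then $S_d\le S_k$, and Theorem 3.1(a) gives validity.

If $k<d$, put $q:=Q_{\chi^2_k}(1-\alpha)$. By (A.3), $q\sim2\log(1/\alpha)$ as $\alpha\to0$. Parts (a) and (b) of the theorem give

$$
\operatorname{err}(q)\asymp S_d(q)\asymp q^{(d-k)/2}S_k(q)=q^{(d-k)/2}\alpha .
$$

For the last claim, put $q:=Q_{\chi^2_d}(1-\alpha)$ and fix $b>0$ with $ce^{b/2}>1$. By (A.3), $c\,S_d(q-b)/\alpha\to ce^{b/2}$. So $q-b$ is invalid for small $\alpha$, while $q$ is valid. ∎

## B Proofs in Section 4

### B.1 Proof of Proposition 4.1

Let $A:=K^\top K$ and $g:=A^{-1}h\ne0$. We first show that if $g$ is strictly positive on an index set $Z$, or strictly negative on it, then

$$
d\ge\dim\operatorname{span}\big(\{h\}\cup\{e_j:j\in Z\}\big). \tag{B.1}
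$$

Changing the sign of $h$ does not change $d$, so assume $g_Z>0$. Take $x\geq0$ with zero set $Z$. For every sufficiently small $\tau\ge0$ supported on $Z$, the vector $v:=A^{-1}(h-\tau)$ satisfies $v_Z\ge0$ and $h-Av=\tau$. By (2.3), $Kv\in\mathcal M(x)$. As $KA^{-1}$ is injective, (B.1) follows.

**Part (a).** By Corollary 3.2, we must characterize $d\le1$.

Suppose that $d\le1$. For each $j$ with $g_j\ne0$, (B.1) with $Z=\{j\}$ shows that $h$ is a multiple of $e_j$. There is therefore exactly one such $j$. Then $g_jAe_j=h$ is a multiple of $e_j$, which is the stated orthogonality.

Conversely, suppose that the condition holds. Let $Kv\in\mathcal M(x)$ with $v\in T_{\mathcal X}(x)$. The vector $v':=v-v_je_j$ lies in $T_{\mathcal X}(x)\cap h^\perp$. By (2.2) and orthogonality,

$$
0\ge\langle Kv,Kv'\rangle=\|Kv'\|^2 .
$$

So $\mathcal M(x)\subseteq\mathbb R\,Ke_j$ for every $x$, and $d\le1$.

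**Part (b).** Rescaling the coordinates of $x$ by positive factors changes neither $d$ nor the signs of $h$. We may thus assume that $A=I_p$. By (2.3), $\mathcal M(x)$ is linearly isomorphic to

$$
\{v:\ 0\le v_j\le th_j\ \ (j\in Z),\quad v_j=th_j\ \ (j\notin Z),\ \text{ for some }t\in\mathbb R\}.
$$

If $h$ takes both signs on $Z$, then $t=0$ and this set is $\{0\}$. If $h_Z\ge0$, the set lies in the span of $h$ and $\{e_j:h_j>0\}$, which has dimension $p_++\mathbf 1\{p_->0\}$. By (B.1), $d$ is at least this number. The case $h_Z\le0$ is symmetric. Hence

$$
d=\max\big(p_++\mathbf 1\{p_->0\},\ p_-+\mathbf 1\{p_+>0\}\big),
$$

which equals the stated expression. ∎

### B.2 Proof of Proposition 4.2

**Case of $p\le m$.** For almost every $(K,h)$, the matrix $K$ has full column rank, and neither $h$ nor $g=(K^\top K)^{-1}h$ has a zero entry. Then $g$ has constant sign on a set $Z$ with $|Z|\ge p/2$. By (B.1), $d\ge\min(p,|Z|+1)>p/2$.

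**Case of $p>m$.** Let $K_j$ denote the columns of $K$. For almost every $(K,h)$, all $h_j$ are nonzero, any $m$ of the $K_j$ are linearly independent, and any $m+1$ of the vectors $(K_j,h_j)\in\mathbb R^{m+1}$ are linearly independent. Assume these properties.

Call $x\ge0$ *extremal* if it minimizes or maximizes $h^\top x'$ over $\{x'\ge0:Kx'=Kx\}$. We claim that

$$
x\text{ extremal and }Kx\in\operatorname{int}\mathcal C\quad\Longrightarrow\quad d\ge m-(|\operatorname{supp}x|-1)_+ . \tag{B.2}
$$

By linear programming duality, there is $\beta\in\mathbb R^m$ such that all optimal solutions are supported on $J:=\{j:h_j=\beta^\top K_j\}$. The vectors $(K_j,h_j)$ with $j\in J$ lie in a hyperplane through the origin, so $|J|\le m$. The corresponding $K_j$ are then independent, and $x$ is the only optimal solution.

Let $T_0:=K(T_{\mathcal X}(x)\cap h^\perp)$. Since $T_{\mathcal C}(Kx)=\mathbb R^m$,

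$$
\dim\mathcal M(x)=\dim T_0^\circ=m-\dim\big(T_0\cap(-T_0)\big).
$$

Suppose that $Kv=-Kv'$ with $v,v'\in T_{\mathcal X}(x)\cap h^\perp$. For small $t>0$, the point $x+t(v+v')$ is also optimal, so $v'=-v$. This forces $v$ to vanish outside $\operatorname{supp}x$. Vectors that vanish outside $\operatorname{supp}x$ and are orthogonal to $h$ form a space of dimension $(|\operatorname{supp}x|-1)_+$. This proves (B.2).

*Subcase 1: some nonzero $x_0\ge0$ has $Kx_0=0$.* The support of $x_0$ has at least $m+1$ elements, so the corresponding columns span $\mathbb R^m$. Adding a large multiple of $x_0$ to any representation in these columns shows that $\mathcal C=\mathbb R^m$.

If $h^\top x$ takes both signs on $\ker K\cap\mathbb R^p_+$, then $\mathcal I_q(y)=\mathbb R$ for all $y$ and $q$. Otherwise $x=0$ is extremal, and (B.2) gives $d=m$.

*Subcase 2: $\ker K\cap\mathbb R^p_+=\{0\}$.* By Gordan's theorem, there is $\beta_0$ with $K^\top\beta_0>0$. Consider the linear program

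$$
\max\ h^\top(x'-x)\quad\text{subject to}\quad Kx=Kx',\quad\beta_0^\top Kx=1,\quad x,x'\ge0 .
$$

Its feasible set is compact. Its value is positive: $h$ is not in the row space of $K$, so some $v\in\ker K$ has $h^\top v>0$, and a positive multiple of $(x,x')=(v_-,v_+)$ is feasible. There are $m+1$ equality constraints, so some optimal vertex $(x,x')$ satisfies

$$
|\operatorname{supp}x|+|\operatorname{supp}x'|\le m+1 .
$$

Both $x$ and $x'$ are nonzero, and both are extremal by optimality.

If $Kx$ were on the boundary of $\mathcal C$, a supporting hyperplane through the origin would contain all columns indexed by the two supports. There would be at most $m-1$ such columns, and they would be independent. This would give $x=x'$, contradicting the positive value.

So (B.2) applies to whichever of $x$ and $x'$ has the smaller support. It yields $d\ge(m+1)/2$. ∎

### B.3 Proof of Proposition 4.3

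The first claim follows from $d\le r$ and Theorem 3.1(a) and (d). Problems with invertible $K$ have bounded intervals, so part (d) also gives the lower bound in the second claim. If $h$ is in the row space of $K$, the matching upper bound follows from parts (a) and (c).

It remains to treat a problem with bounded intervals and $h$ outside the row space. We work in $L:=\operatorname{range}K$, of dimension $r$. Interiors, boundaries and normal cones are taken in $L$.

**Step 1: $\mathcal C\ne L$.** Boundedness implies that $h^\top v=0$ for all $v\in\ker K\cap\mathbb R^p_+$. If $\mathcal C=L$, then $-K\mathbf 1=Kx$ for some $x\ge0$, so $x_0:=x+\mathbf 1$ is a strictly positive vector in $\ker K$. For any $v\in\ker K$, we get $h^\top(v+tx_0)=0$ for all large $t$, and hence $h^\top v=0$. This puts $h$ in the row space, a contradiction.

Consequently $0\in\partial\mathcal C$. Since $r\ge2$, the set $L\setminus\{0\}$ is connected, so $\mathcal C$ also has a nonzero boundary point $Kx_1$ with $x_1\ge0$.

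**Step 2: an unbounded zero set.** Fix $x^*$, put $\mu:=h^\top x^*$, and let

$$
W:=\{z+u:\ z\in\mathcal D_\mu,\ u\in N_{\mathcal C}(z)\}.
$$

This set is connected and contains $Kx^*$. We show that it is unbounded.

That is clear if $\mathcal D_\mu$ meets $\partial\mathcal C$, so suppose that $\mathcal D_\mu\subseteq\operatorname{int}\mathcal C$. Then $\mu\ne0$, and we may assume $\mu>0$. Also $h^\top x_1\le0$, since otherwise a positive multiple of $Kx_1$ would lie in $\mathcal D_\mu$.

Choose $t\ge0$ with $h^\top(x_1+tx^*)=0$. The vector $K(x_1+tx^*)$ either equals $Kx_1$ or is interior to $\mathcal C$, so it is nonzero. It is a recession direction of $\mathcal D_\mu\subseteq W$, and hence $W$ is unbounded.

**Step 3: comparison with a ray.** Translate $Kx^*$ to the origin and identify $L$ with $\mathbb R^r$, so that $y\sim\mathcal N(0,I_r)$. By Step 2, $W$ contains points of every norm. By Lemma 3.5, $\lambda(y)\le\|y-w\|^2$ for each $w\in W$.

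Condition on $\|y\|=R$. If $R^2\le q$, then $\lambda\le q$, by taking $w=0$. If $R^2>q$, choose $w\in W$ with $\|w\|^2=R^2-q$. On the sphere of radius $R$,

$$
\|y-w\|^2\le q\iff\big\langle y,\,w/\|w\|\big\rangle\ge\sqrt{R^2-q}.
$$

By rotation invariance, this event has the same conditional probability as $\{\|y\|^2-(y_1)_+^2\le q\}$. Integrating over $R$ gives

$$
\mathbb P(\lambda>q)\le\mathbb P\big(\|y\|^2-(y_1)_+^2>q\big)=\tfrac12S_{r-1}(q)+\tfrac12S_r(q). \qquad∎
$$
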